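\documentclass[letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{Optimal heteroskedasticity testing under every fixed design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether a $\beta$-H\"older variance function is constant when the mean is an unknown $\alpha$-H\"older function. Kotekal and Kundu found the minimax $L^2$ separation rate for equispaced points on an interval and $\beta<1/2$, and conjectured that their formula holds for all $\beta$. We determine the rate for every design, every dimension, all $\alpha,\beta>0$ and every error probability, with constants that do not depend on the design. It is the value of an explicit packing problem over dyadic cubes, in which an observation counts only if the mean at its location is accurately determined by the mean at the other design points. The upper bound needs four moments of the noise, and the lower bound holds for Gaussian noise. Both rest on the finiteness principle for Whitney's extension problem. The conjecture is a special case. We also find, for every design, the sharp cost of not knowing $\beta$. On a regular grid in dimension $d$, the squared adaptive rate is $n^{-4\alpha/d}+n^{-2\beta/d}+(\sqrt{\log\log n}/n)^{4\beta/(4\beta+d)}$.
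\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose we observe
\begin{equation}\label{model}
Y_i=f(x_i)+V^{1/2}(x_i)\xi_i,\qquad i=1,\dots,n,
\end{equation}
with unknown mean $f$ and unknown variance function $V\ge0$. The design $x_1,\dots,x_n\in[0,1]^d$ is deterministic and arbitrary: it may have holes, clusters and repeated points. The $\xi_i$ are independent, not necessarily identically distributed, and satisfy $E\xi_i=0$, $E\xi_i^2=1$ and $E\xi_i^4\le C_\xi$ for a fixed $C_\xi\ge3$. We ask how far $V$ must be from a constant for this to be detectable.

For $s>0$, $r=\lceil s\rceil-1$ and $g:\R^d\to\R$, put
\[
\|g\|_{C^s}=\max_{|\gamma|\le r}\|\partial^\gamma g\|_\infty\ \vee\ \max_{|\gamma|=r}\sup_{x\ne y}\frac{|\partial^\gamma g(x)-\partial^\gamma g(y)|}{|x-y|^{s-r}}.
\]
Fix $M\ge2$, and let $\cH_s$ consist of the restrictions to $[0,1]^d$ of functions with $\|g\|_{C^s}\le M$. As in \cite{DM,KK}, heteroskedasticity is measured by $\Delta(V)=\|V-\bar V\|_2$, where $\bar V=\int_{[0,1]^d}V$. Let $\cV_0$ be the set of constants in $[0,M]$, and let $\cV_{1,\beta}(\varepsilon)=\{V\in\cH_\beta:V\ge0,\ \Delta(V)\ge\varepsilon\}$. The hypotheses are
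\[
H_0:\ f\in\cH_\alpha,\ V\in\cV_0,\qquad\qquad H_1:\ f\in\cH_\alpha,\ V\in\cV_{1,\beta}(\varepsilon),
\]
and the minimax risk is
\begin{equation}\label{risk}
\cR(\varepsilon)=\inf_\varphi\Big\{\sup_{H_0}P\{\varphi=1\}+\sup_{H_1}P\{\varphi=0\}\Big\}.
\end{equation}
The suprema also run over the noise laws, and an empty supremum is zero. All our results remain true if the noise is known to be standard Gaussian. We call $\varepsilon^*$ the \emph{minimax separation rate} if for each $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$, independent of $n$ and of the design, with $\cR(C_\eta\varepsilon^*)\le\eta$ and $\cR(c_\eta\varepsilon^*)\ge1-\eta$.

\subsection{Related work}
Dette and Munk \cite{DM} and Dette \cite{Dette} built consistent tests from differences of neighboring responses, following the use of such pseudoresiduals in variance estimation \cite{GSJ,HKT}. The closest work to ours is by Kotekal and Kundu \cite{KK}. For $d=1$, $x_i=i/n$ and $\beta<1/2$, they proved
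\begin{equation}\label{KKrate}
(\varepsilon^*)^2\asymp n^{-4\alpha}+n^{-2\beta}+n^{-\frac{4\beta}{4\beta+1}}.
\end{equation}
Their lower bound holds for all $\beta$, and they conjectured that it is always sharp. Their test needs to know $\beta$, and its analysis uses the equal spacing through a discrete convolution. Brutsche and Riepl \cite{BR} treat a related problem with equispaced data, Gaussian noise and no unknown mean. They obtain adaptive optimal tests of constant volatility for a separation of supremum type.

Rates for estimating $V$ on regular grids are due to Wang, Brown, Cai and Levine \cite{WBCL} and Cai, Levine and Wang \cite{CLW}. The fine geometry of the design is known to matter, since the close pairs in a random design allow faster variance estimation \cite{SGWH}. For $\alpha>1$, Aronow and Lopatto \cite{AL} and Dobriban, Mukherjee, Robins and Wang \cite{DMRW} correct the difference of a close pair by a local polynomial. The latter paper also considers unit contrasts of least worst-case bias, which are the objects we use. These analyses exploit the randomness of the design to find good configurations.

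Partitions with cells of varying size were used by Balakrishnan and Wasserman \cite{BW} and Chhor and Carpentier \cite{CC} to obtain goodness-of-fit rates that depend on the null density. Our rate depends on the design in a similar spirit. The iterated logarithmic cost of adaptive testing was discovered by Spokoiny \cite{Spok} in the white noise model.

\subsection{Main contributions}
The effect of the unknown mean is captured by one number for each observation, its \emph{width}
\begin{equation}\label{width}
\omega_i=\sup\{g(x_i):\ \|g\|_{C^\alpha}\le1,\ g(x_j)=0\text{ for all }j\ne i\}.
\end{equation}
For $\alpha\le1$ this equals $1\wedge\min_{j\ne i}|x_i-x_j|^\alpha$. For a dyadic cube $Q\subset[0,1]^d$ of side $h_Q$, define
\[
N_\beta(Q)=\#\{i:\ x_i\in Q,\ \omega_i^2\le h_Q^\beta\},\qquad I_\beta(Q)=h_Q^{2\beta}N_\beta(Q).
\]
A $\beta$-H\"older bump on $Q$ has height of order $h_Q^\beta$, and $N_\beta(Q)$ counts the observations at which the mean cannot hide it. With $\psi(t)=t\wedge t^2$ and $L\ge1$, set
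\begin{equation}\label{rho}
\rho(\beta,L)^2=\sup\Big\{\sum_{Q\in\cF}h_Q^{2\beta+d}\ :\ \sum_{Q\in\cF}\psi(I_\beta(Q))\le L\Big\},
\end{equation}
where $\cF$ ranges over finite families of disjoint dyadic cubes. We call the two sums the \emph{weight} and the \emph{cost} of $\cF$. Note that $0<\rho\le1$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\alpha,\beta>0$. There are $c,C>0$, depending only on $d,\alpha,\beta,M,C_\xi$, such that for every $n$, every design and every $L\ge1$,
\[
\cR\big(C\rho(\beta,L)\big)\le e^{-L}\le\cR\big(c\rho(\beta,L)\big).
\]
Moreover, $\rho(\beta,1)$ is the minimax separation rate.
\end{theorem}

The two halves are Theorems \ref{thm:upper} and \ref{thm:lower}. Theorem \ref{thm:adapt} shows that when $\beta$ is only known to lie in an interval $[\beta_0,\beta_1]$, the optimal rate is $\rho(\beta,L_*)$, where $L_*$ is an iterated logarithm of $1/\rho(\beta_0,1)$. Table \ref{table} lists some cases, which are computed in Section \ref{sec:designs}. Its first entry with $d=1$ proves (\ref{KKrate}) for all $\beta>0$.

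\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|}
\hline
Design & Known $\beta$ & Unknown $\beta$\\ \hline
Arbitrary & $\rho(\beta,1)^2$ & $\rho(\beta,L_*)^2$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|}
\hline
Regular grid & $n^{-\frac{4\alpha}d}+n^{-\frac{2\beta}d}+n^{-\frac{4\beta}{4\beta+d}}$ & $n^{-\frac{4\alpha}d}+n^{-\frac{2\beta}d}+\big(\frac{\sqrt{\log\log n}}n\big)^{\frac{4\beta}{4\beta+d}}$\\ \hline
Grid sampled twice & $n^{-\frac{2\beta}d}+n^{-\frac{4\beta}{4\beta+d}}$ & $n^{-\frac{2\beta}d}+\big(\frac{\sqrt{\log\log n}}n\big)^{\frac{4\beta}{4\beta+d}}$\\ \hline
\end{tabular}
\caption{Squared separation rates for all $d\ge1$ and $\alpha,\beta>0$: the general answer (top) and its evaluation in two cases (bottom). The first of these cases contains (\ref{KKrate}).}\label{table}
\end{table}

\begin{remark}
The H\"older classes of \cite{KK} agree with ours up to a change of $M$, except that for integer $s$ they require the $s$th derivative to exist. This does not affect the results. The variance functions in our lower bounds are $C^\infty$. The means can be made $C^\infty$, at the price of a constant factor in norm, by mollifying and then correcting the finitely many design values.
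\end{remark}

\subsection*{Notation}
We fix an interval $[\beta_0,\beta_1]\subset(0,\infty)$ containing all variance exponents under discussion. Constants, including those in $\lesssim$ and $\asymp$, depend only on $d,\alpha,\beta_0,\beta_1,M,C_\xi$ unless stated otherwise. Dyadic cubes are half-open, with the faces on the boundary of $[0,1]^d$ included. The \emph{generation $k$ descendants} of $Q$ are its dyadic subcubes of side $2^{-k}h_Q$. Euclidean norms are written $|\cdot|$. For $a\in\R^n$ put
\[
\|a\|_*=\sup\Big\{\sum_ia_ig(x_i):\ \|g\|_{C^\alpha}\le1\Big\}.
\]
It is immediate from (\ref{width}) that
\begin{equation}\label{easy}
|a_i|\,\omega_i\le\|a\|_*\qquad\text{for all }i.
\end{equation}
Finally, $\chi^2(P',P)=\int(dP'/dP-1)^2\,dP$.

\section{Smooth variance function}
We begin with three properties of the packing problem.

\begin{lemma}\label{lem:rho}
Let $D=2^{2\beta+d}$.
\begin{enumerate}
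\item[(a)] If $1\le L'\le L$, then $\rho(\beta,L')^2\le\rho(\beta,L)^2\le D(L/L')\rho(\beta,L')^2$.
\item[(b)] If $\beta\le\beta'$, then $\rho(\beta,L)^{\beta'/\beta}\le\rho(\beta',L)\le2^\beta\rho(\beta,L)$.
\item[(c)] Put $\rho=\rho(\beta,L)$ and $\lambda=L/(D\rho^2)$. Call $Q$ \emph{light} if $\psi(I_\beta(Q))\le\lambda h_Q^{2\beta+d}$. Then every finite family of disjoint light cubes has weight at most $\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $Q$ has a child $Q'$ with $N_\beta(Q')\le2^{-d}N_\beta(Q)$. Passing to this child divides the weight by exactly $D$ and the cost by at least $D$. In particular it preserves lightness. Doing so $\lceil\log_D(L/L')\rceil$ times to each cube of a family proves (a).

For (c), suppose that a light family has weight above $\rho^2$. If one member has weight above $\rho^2$, descend from it as above. Otherwise, add up members one at a time. Either way we obtain a light family with weight in $(\rho^2,D\rho^2]$. Its cost is at most $\lambda D\rho^2=L$, which contradicts (\ref{rho}).

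For (b), the cost of a family does not increase when $\beta$ is replaced by $\beta'$. Since $\sum h_Q^d\le1$, Jensen's inequality gives $\sum h_Q^{2\beta'+d}\ge(\sum h_Q^{2\beta+d})^{\beta'/\beta}$. This proves the first inequality. For the second, cut each $Q'$ in a family for $\beta'$ into dyadic cubes $Q$ with $h_Q^\beta\le h_{Q'}^{\beta'}<(2h_Q)^\beta$. Then $\sum_{Q\subset Q'}I_\beta(Q)\le I_{\beta'}(Q')$. As $\psi$ is increasing and superadditive, the cost does not increase. The weight decreases by a factor of at most $4^\beta$.
\end{proof}

\subsection{Methodology}\label{sec:method}
We construct two independent piecewise polynomial estimators of $V$ and take the inner product of their centered versions. Fix $\beta$ and $L$, and let $\rho,\lambda$ be as in Lemma \ref{lem:rho}(c).

The first task is to replace differences of neighbors. If $|a|=1$, then
\begin{equation}\label{meanZ}
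E\langle a,Y\rangle^2=\sum_ia_i^2V(x_i)+\Big(\sum_ia_if(x_i)\Big)^2,
\end{equation}
and the last term is at most $M^2\|a\|_*^2$. A small width $\omega_i$ gives an accurate interpolation formula for $f(x_i)$. However, its coefficients may be huge, and many such formulas may rely on the same few points. The next result shows that a proportional number of independent, local pseudoresiduals can nevertheless be found.

\begin{proposition}\label{prop:contrasts}
There is an integer $k_0\ge2$, depending only on $d$ and $\alpha$, with the following property. Let $R$ be a dyadic cube whose generation $k_0$ descendants $R'$ all satisfy $N_\beta(R')\ge N>0$. Then there are $m\gtrsim N$ unit vectors $a_1,\dots,a_m$, with disjoint supports in $\{i:x_i\in R\}$, such that $\|a_l\|_*^2\lesssim h_R^\beta$ for all $l$.
\end{proposition}

Squared pseudoresiduals have only two moments. To handle all error probabilities, we need to average them in a way that has light tails and a bias which can be far below the standard deviation. We clip the sample mean around a sub-Gaussian pilot. The pilot is a variant of the estimators of Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO} that work at many confidence levels at once.

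\begin{lemma}\label{lem:robust}
Let $Z_1,\dots,Z_m\ge0$ be independent with $EZ_l^2\le\kappa$, where $\kappa\ge1$. Let $\bar Z$ be their average, $\mu=E\bar Z$, and $\tau\in(0,1]$. Define
\[
\tilde\mu=\min_{k=1,2,\dots}\Big\{\frac1m\sum_l\big(Z_l\wedge\sqrt{m/k}\big)+2\kappa\sqrt{k/m}\Big\},
\]
and let $\hat\mu$ be the point of $[\tilde\mu-(\tau m)^{-1/2},\tilde\mu+(\tau m)^{-1/2}]$ nearest to $\bar Z$. Put $\zeta=\sqrt{\tau m}\,(\hat\mu-E\hat\mu)$. Then, for $c,C>0$ depending only on $\kappa$,
\[
|E\hat\mu-\mu|\le C\sqrt{\tau/m},\qquad E\big(\zeta^2e^{c\zeta^2}\big)\le C\tau.
\]
\end{lemma}

\paragraph{The partition.}
Let $k_1\ge1$ be a constant chosen below, and put $k=k_0+k_1$. Call a cube \emph{terminal} if it has a light descendant of generation $k+1$. If $[0,1]^d$ is terminal, then $\rho\gtrsim1$ by Lemma \ref{lem:rho}(c), and we set $\hat\Delta_{\beta,L}=0$.

Otherwise, let $\cP$ be the collection of maximal terminal cubes. Empty cubes are light, so all sufficiently small cubes are terminal and $\cP$ is a finite partition of $[0,1]^d$. Put $w_Q=\lambda h_Q^{2\beta+d}$. Applying Lemma \ref{lem:rho}(c) to one light generation $k+1$ descendant of each $Q\in\cP$ gives
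\begin{equation}\label{partition}
\sum_{Q\in\cP}h_Q^{2\beta+d}\lesssim\rho^2,\qquad\sum_{Q\in\cP}w_Q\lesssim L.
\end{equation}
The parent of $Q\in\cP$ is not terminal. Hence no generation $k$ descendant $R'$ of $Q$ is light, and each satisfies $N_\beta(R')\ge2^{-kd}(\lambda h_Q^d\vee\sqrt\lambda\,h_Q^{d/2-\beta})$.

Call the generation $k_1$ descendants of $Q$ its \emph{cells}. By Proposition \ref{prop:contrasts}, each cell $R$ of $Q$ carries
\begin{equation}\label{mR}
m_R\ge c_1\big(\lambda h_Q^d\vee\sqrt\lambda\,h_Q^{d/2-\beta}\big)
\end{equation}
vectors $a_l$, for a constant $c_1>0$. The variables $Z_l=\langle a_l,Y\rangle^2$ are independent and satisfy $EZ_l^2\le\kappa$ for a constant $\kappa$. Let $\hat\mu_R$ be the estimator of Lemma \ref{lem:robust} with
\begin{equation}\label{tauR}
\tau_R=c_1\lambda h_Q^d/m_R\le1\wedge\sqrt{w_Q}.
\end{equation}
Let $\pi_R=m_R^{-1}\sum_{l,i}a_{l,i}^2\delta_{x_i}$, which is a probability measure on $R$.

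\paragraph{The statistic.}
Color the cells of $Q$ with colors $1$ and $2$ as on a checkerboard. By equivalence of norms and scaling, polynomials $p$ of bounded degree satisfy
\begin{equation}\label{markov}
\sup_Q|\nabla p|\le Ch_Q^{-1}\sup_Q|p|,
\end{equation}
with $C$ depending on $d$ and the degree. For every $x\in Q$ and each color, some cell of that color lies within distance $2\sqrt d\,2^{-k_1}h_Q$ of $x$. So we can choose $k_1$, depending only on $d$ and $\beta_1$, such that $\sup_Q|p|\le2\max_R|\int p\,d\pi_R|$ for all $p$ of degree at most $\beta_1$, where the maximum is over the cells of either one color.

For $j=1,2$, let $\hat V_j$ on $Q$ be the polynomial of degree at most $\beta_1$ that minimizes $\sum_R(\int p\,d\pi_R-\hat\mu_R)^2$, the sum being over the cells of $Q$ of color $j$. This least squares fit is linear and reproduces polynomials. Therefore
\begin{equation}\label{Vhat}
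\hat V_j=\sum_{R\text{ of color }j}\hat\mu_R\,\phi_R,
\end{equation}
where $\phi_R$ is deterministic, vanishes outside the cube $Q\in\cP$ containing $R$, and satisfies $|\phi_R|\le2$. With $\Pi g=g-\bar g$, define
\[
\hat T=\langle\Pi\hat V_1,\Pi\hat V_2\rangle_{L^2},\qquad\hat\Delta_{\beta,L}=\sqrt{\hat T\vee0}.
\]

\subsection{Upper bound}
The statistic estimates $\Delta(V)$ at the testing rate, so it also provides confidence intervals.

\begin{proposition}\label{prop:estimate}
There is a constant $C_0$ such that for $\beta_0\le\beta\le\beta'\le\beta_1$, $L\ge1$, $f\in\cH_\alpha$ and $0\le V\in\cH_{\beta'}$,
\[
P\big\{|\hat\Delta_{\beta,L}-\Delta(V)|>C_0\rho(\beta,L)\big\}\le\tfrac12e^{-L}.
\]
\end{proposition}

\begin{theorem}\label{thm:upper}
For every design and every $L\ge1$, we have $\cR(3C_0\rho(\beta,L))\le e^{-L}$. For each $\eta\in(0,1)$ there is $C_\eta$ such that $\cR(C_\eta\rho(\beta,1))\le\eta$ for every design.
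\end{theorem}

\begin{proof}
Reject when $\hat\Delta_{\beta,L}>C_0\rho(\beta,L)$ and apply Proposition \ref{prop:estimate}. For the second claim, take $L=1+\log(1/\eta)$ and use Lemma \ref{lem:rho}(a).
\end{proof}

\subsection{Lower bound}
By definition, $\omega_i$ describes the freedom of the mean at one point when all other values are held fixed. In fact this freedom can be used at all points at once.

\begin{proposition}\label{prop:box}
If $|y_i|\le\omega_i$ for all $i$, then there is $g$ with $\|g\|_{C^\alpha}\lesssim1$ and $g(x_i)=y_i$ for all $i$. Moreover, $\#\{i:\omega_i>u\}\lesssim u^{-d/\alpha}$ for $0<u\le1$.
\end{proposition}

We place bumps with random signs on the cubes of a nearly optimal family in (\ref{rho}), as in Ingster's method \cite{IS}. At the points not counted by $N_\beta$, we cancel the change in variance with a random mean, using the moment matching idea of \cite{WBCL}. The first part of Proposition \ref{prop:box} keeps this mean in $\cH_\alpha$. The second part shows that a fixed number of matched moments suffices for every design, so no logarithm is lost.

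\begin{theorem}\label{thm:lower}
Suppose the noise is standard Gaussian. There is $c>0$ such that $\cR(c\rho(\beta,L))\ge e^{-L}$ for every design and every $L\ge1$. For each $\eta\in(0,1)$ there is $c_\eta>0$ such that $\cR(c_\eta\rho(\beta,1))\ge1-\eta$ for every design.
\end{theorem}

\section{Adaptation}
The construction in \cite[Section 4]{KK} rules out adaptation to $\alpha$. We therefore keep $\alpha$ fixed and let $\beta$ be unknown in $[\beta_0,\beta_1]$, where $\beta_0<\beta_1$. Define
\[
\ell=1+\log\frac1{\rho(\beta_0,1)},\qquad L_*=1+\log\ell,\qquad\rho_*(\beta)=\rho(\beta,L_*).
\]
Let $\cR_{\rm ad}(C)$ be the risk (\ref{risk}) when the alternative for $V$ is $\bigcup_{\beta\in[\beta_0,\beta_1]}\cV_{1,\beta}(C\rho_*(\beta))$.

\begin{theorem}\label{thm:adapt}
For each $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$ such that, for every $n$ and every design,
\[
\cR_{\rm ad}(C_\eta)\le\eta\qquad\text{and}\qquad\cR_{\rm ad}(c_\eta)\ge1-\eta.
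\]
The second inequality holds even if the noise is known to be standard Gaussian.
\end{theorem}

Thus $\rho_*$ is the optimal adaptive rate in the sense of \cite{Spok}. As there, the lower bound mixes the least favorable priors for many values of $\beta$. On a general design each prior involves many scales, and bumps of different sizes need not be orthogonal on the design points. We show that the interaction between two priors is nevertheless negligible, using only the near optimality of the two families in (\ref{rho}).

\section{Particular designs}\label{sec:designs}

\begin{corollary}\label{cor:grid}
Let $1\le L\le n$. Every design satisfies
\[
\rho(\beta,L)^2\gtrsim r_{n,L}:=n^{-\frac{2\beta}d}+\Big(\frac{\sqrt L}n\Big)^{\frac{4\beta}{4\beta+d}}+\frac Ln.
\]
For the grid $\{0,1/m,\dots,1\}^d$, with $n=(m+1)^d$, we have $\rho(\beta,L)^2\asymp n^{-4\alpha/d}+r_{n,L}$. If each grid point is sampled twice, then $\rho(\beta,L)^2\asymp r_{n,L}$.
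\end{corollary}

So the doubled grid is a rate optimal design for all $\alpha$, $\beta$ and $L$ at once. For both grids $\ell\asymp\log n$, which gives Table \ref{table}. The next example shows that each term of (\ref{KKrate}) can change when the design thins out.

\begin{corollary}\label{cor:sparse}
Let $d=1$, $\nu>0$ and $x_i=(i/n)^{1/(1+\nu)}$. Put $s=n^{-1/(2\beta+1+\nu)}\vee n^{-2\alpha/(\beta+2\alpha\nu)}$ and $J(p)=\int_{s/2}^1x^{-p}\,dx$. With constants that also depend on $\nu$,
\[
(\varepsilon^*)^2\asymp n^{-4\alpha}J(4\alpha\nu)+n^{-2\beta}J(2\beta\nu)+n^{-\frac{4\beta}{4\beta+1}}J\Big(\frac{4\beta\nu}{2\beta+1}\Big)^{\frac{2\beta+1}{4\beta+1}}.
\]
\end{corollary}

For small $\nu$ this is (\ref{KKrate}). A term gains a logarithmic factor when the argument of $J$ equals one, and a power of $n$ when it exceeds one.

\section{Discussion}
Kotekal and Kundu also measure heteroskedasticity across the design points only. Our results do not cover that distance for a general design. The partition in Section \ref{sec:method} uses the fact that a subcube of comparable size carries a comparable share of Lebesgue measure, and the empirical measure need not have this property.

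For a random design, Theorem \ref{thm:main} gives the rate conditionally on the covariates. The unconditional problem can be easier, because the least favorable functions used here depend on the design. Finally, the test uses $\alpha$, $M$ and $C_\xi$, and its constants involve those of the finiteness principle. We have not tried to make them practical.

\appendix

\section{Upper bound}

\subsection{Pseudoresiduals}
The one deep result we use is the finiteness principle, conjectured by Brudnyi and Shvartsman and proved in general by Fefferman.

\begin{theorem}[\cite{F1,F2}]\label{thm:F}
There are an integer $K\ge2$ and a constant $C$, depending only on $d$ and $\alpha$, with the following property. Let $y$ be a real function on a finite set $X\subset\R^d$. Suppose that on each subset of $X$ with at most $K$ points, $y$ agrees with a function of $C^\alpha$ norm at most $1$. Then $y$ agrees on $X$ with a function of $C^\alpha$ norm at most $C$.
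\end{theorem}

Call a vector \emph{sparse} if it has at most $K$ nonzero entries. We use the following dual form.

\begin{lemma}\label{lem:dual}
There is a constant $C_F$, depending only on $d$ and $\alpha$, with the following property. Let $S\subset\{1,\dots,n\}$, and suppose $\langle a,y\rangle\le\|a\|_*$ for all sparse $a$ supported in $S$. Then some $g$ with $\|g\|_{C^\alpha}\le C_F$ satisfies $g(x_i)=y_i$ for all $i\in S$.
\end{lemma}

\begin{proof}
Let $S'\subset S$ have at most $K$ elements, and let $\mathcal K=\{(g(x_i))_{i\in S'}:\|g\|_{C^\alpha}\le1\}$. This set is convex and symmetric, with support function $\|\cdot\|_*$. Hence $y|_{S'}$ lies in its closure, which is contained in $2\mathcal K$. Since $K\ge2$, it follows that $y_i=y_j$ whenever $i,j\in S$ and $x_i=x_j$. Apply Theorem \ref{thm:F} to $y/2$.
\end{proof}

For $i\in S$, define $\omega_i^S$ as in (\ref{width}), but imposing $g(x_j)=0$ only for $j\in S\setminus\{i\}$.

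\begin{lemma}\label{lem:pack}
Let $u>0$, and suppose that $N$ indices $i\in S$ satisfy $\omega_i^S\le u$. Then there are at least $N/(4K^2)$ sparse unit vectors $a$, with disjoint supports in $S$, such that $\|a\|_*\le Bu$, where $B=\sqrt{8K}\,C_F^2$.
\end{lemma}

\begin{proof}
Let $i$ be one of the $N$ indices. The vector $y=2C_Fu\,e_i$ violates the conclusion of Lemma \ref{lem:dual}, since otherwise $\omega_i^S\ge2u$. So it violates the hypothesis, and there is a sparse $a^{(i)}$ supported in $S$ with $a^{(i)}_i=1$ and $\|a^{(i)}\|_*\le2C_Fu$.

Join two of the $N$ indices $i\ne j$ if $a^{(i)}_j\ne0$ or $a^{(j)}_i\ne0$. This graph has at most $(K-1)N$ edges. By Tur\'an's theorem it has an independent set $T$ with $|T|\ge N/(2K)$. The matrix $A$ with rows $a^{(i)}$, $i\in T$, equals the identity on the columns in $T$, so $AA^\top\succeq\mathrm{Id}$. Its row space $E$ therefore has dimension $|T|$. For $\mathbf g=(g(x_i))_i$ with $\|g\|_{C^\alpha}\le C_F$, the orthogonal projection onto $E$ satisfies
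\begin{equation}\label{proj}
|P_E\mathbf g|^2=(A\mathbf g)^\top(AA^\top)^{-1}A\mathbf g\le|A\mathbf g|^2\le4C_F^4u^2|T|.
\end{equation}

Now take a maximal collection of sparse unit vectors with disjoint supports in $S$ and $\|a\|_*\le Bu$. Let $U$ be the union of their supports. By maximality, $\|a\|_*\ge Bu|a|$ for every sparse $a$ supported in $S\setminus U$. Thus for any signs $\sigma_i$, Cauchy--Schwarz and Lemma \ref{lem:dual} give $g_\sigma$ with $\|g_\sigma\|_{C^\alpha}\le C_F$ and $g_\sigma(x_i)=Bu\sigma_i/\sqrt K$ on $S\setminus U$.

Let $E_0$ be the subspace of vectors in $E$ that vanish on $U$. These vectors are supported in $S\setminus U$. Averaging over uniform signs, the mean of $|P_{E_0}\mathbf g_\sigma|^2$ is $(B^2u^2/K)\dim E_0=8C_F^4u^2\dim E_0$. Comparison with (\ref{proj}) gives $|T|-|U|\le\dim E_0\le|T|/2$. The collection thus has at least $|U|/K\ge N/(4K^2)$ members.
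\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contrasts}]
Put $h=h_R$ and $S=\{j:x_j\in R\}$. Fix a generation $k_0$ descendant $R'$ inside the closed cube concentric with $R$ of side $h/2$. We claim that $\omega_i^S\lesssim\omega_i$ whenever $x_i\in R'$, provided $k_0$ is large. At least $N$ such indices have $\omega_i\le h^{\beta/2}$, so the proposition then follows from Lemma \ref{lem:pack} with $u\asymp h^{\beta/2}$.

Let $\|g\|_{C^\alpha}\le1$ and $g(x_j)=0$ for $j\in S\setminus\{i\}$. Every generation $k_0$ descendant other than $R'$ contains a zero of $g$. So each point of $R$ is within $2\sqrt d\,2^{-k_0}h$ of a zero in $R$. Let $p$ be the Taylor polynomial of $g$ of degree $\lceil\alpha\rceil-1$ at the center of $R$. Then $|\partial^\gamma(g-p)|\lesssim h^{\alpha-|\gamma|}$ on $R$ for $|\gamma|<\alpha$. By (\ref{markov}),
\[
\sup_R|p|\le Ch^\alpha+C2^{-k_0}\sup_R|p|,
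\]
with $C$ depending only on $d$ and $\alpha$. For large $k_0$ this gives $\sup_R|p|\lesssim h^\alpha$. Applying (\ref{markov}) repeatedly, we get $|\partial^\gamma g|\lesssim h^{\alpha-|\gamma|}$ on $R$.

Let $\chi$ be a fixed smooth cutoff, rescaled to be supported in the interior of $R$ and to equal one on the concentric cube of side $h/2$. The last bounds and the Leibniz rule give $\|\chi g\|_{C^\alpha}\lesssim1$. The function $\chi g$ equals $g$ at $x_i$ and vanishes at $x_j$ for all $j\ne i$. This proves the claim.
\end{proof}

\subsection{Local averages}
\begin{proof}[Proof of Lemma \ref{lem:robust}]
Let $\mu_k=m^{-1}\sum_l(Z_l\wedge\sqrt{m/k})$. Then $0\le\mu-E\mu_k\le\kappa\sqrt{k/m}$. Chernoff's bound with parameter $\sqrt{k/m}$, and the inequality $e^z\le1+z+z^2$ on $[0,1]$, give
\[
P\{\mu_k\ge E\mu_k+2\kappa\sqrt{k/m}\}\le e^{-\kappa k}.
\]
The inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$ gives $P\{\mu_k\le E\mu_k-x/\sqrt m\}\le e^{-x^2/(2\kappa)}$ for $x\ge0$. Hence $X=\sqrt m(\tilde\mu-\mu)$ satisfies
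\[
P\{X\ge4\kappa\sqrt k\}\le e^{-k}\quad(k=1,2,\dots),\qquad P\{X\le-x\}\le\sum_{k\ge1}e^{-(x+\kappa\sqrt k)^2/(2\kappa)}\lesssim e^{-x^2/(2\kappa)}.
\]
So $Ee^{c'X^2}\lesssim1$ for some $c'>0$. Put $X'=\sqrt m(\bar Z-\mu)$, which has mean zero and variance at most $\kappa$. Then
\[
\sqrt m\,|\hat\mu-\bar Z|=\big(|X'-X|-\tau^{-1/2}\big)_+\le\sqrt\tau\,(X'-X)^2.
\]
Taking expectations proves the bias bound.

Let $\zeta_0=\sqrt{\tau m}(\hat\mu-\mu)$. Since $\hat\mu$ lies between $\tilde\mu$ and $\bar Z$, we have $\zeta_0^2\le\tau(X^2+X'^2)$. Also $|\zeta_0|\le1+\sqrt\tau|X|$, so $|\zeta_0|\le2\sqrt\tau|X|$ whenever $|\zeta_0|>2$. Using the first bound on $\{|\zeta_0|\le2\}$ and the second elsewhere gives $E(\zeta_0^2e^{2c\zeta_0^2})\lesssim\tau$ for small $c$. Finally, $\zeta=\zeta_0-E\zeta_0$ and $|E\zeta_0|\lesssim\tau$. Thus $\zeta^2e^{c\zeta^2}\lesssim(\zeta_0^2+\tau^2)e^{2c\zeta_0^2}$, which has expectation $O(\tau)$.
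\end{proof}

\subsection{Error of the statistic}
\begin{proof}[Proof of Proposition \ref{prop:estimate}]
If $[0,1]^d$ is terminal, then $\Delta(V)\le M\lesssim\rho$ and there is nothing to prove. Assume it is not, and write $\Delta=\Delta(V)$.

\medskip\noindent\textbf{Bias.}
Fix $Q\in\cP$. Let $p$ be a Taylor polynomial of $V$ with $|V-p|\lesssim h_Q^{\beta'}\le h_Q^\beta$ on $Q$. For a cell $R$ of $Q$, (\ref{mR}) and (\ref{tauR}) give $\sqrt{\tau_R/m_R}=\sqrt{c_1\lambda h_Q^d}/m_R\lesssim h_Q^\beta$. By (\ref{meanZ}), Proposition \ref{prop:contrasts} and Lemma \ref{lem:robust},
\[
E\hat\mu_R=\int p\,d\pi_R+O(h_Q^\beta).
\]
The fit (\ref{Vhat}) reproduces $p$ and uses a bounded number of cells, so $|E\hat V_j-V|\lesssim h_Q^\beta$ on $Q$. By (\ref{partition}), the functions $g_j=\Pi E\hat V_j$ satisfy
\begin{equation}\label{bias}
\|g_j-\Pi V\|_2\lesssim\rho.
\end{equation}

\noindent\textbf{Linear terms.}
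The variables $\zeta_R=\sqrt{\tau_Rm_R}(\hat\mu_R-E\hat\mu_R)$ are independent and centered. By Lemma \ref{lem:robust} they are sub-Gaussian with bounded parameter. Put
\[
W_j=\sqrt{c_1\lambda}\,(\hat V_j-E\hat V_j)=\sum_{Q\in\cP}\ \sum_{R\subset Q\text{ of color }j}\zeta_R\,h_Q^{-d/2}\phi_R.
\]
For a deterministic $g$ we have $h_Q^{-d}\langle g,\phi_R\rangle^2\le4\int_Qg^2$. Hence $\langle g,W_j\rangle$ is sub-Gaussian with parameter $O(\|g\|_2)$, and
\begin{equation}\label{linear}
P\{|\langle g,W_j\rangle|>C\sqrt L\,\|g\|_2\}\le e^{-L}/10.
\end{equation}

\noindent\textbf{Bilinear term.}
The variables $U_Q=\int_QW_1W_2$ are independent and centered. Let $z_j$ be the vector of the $\zeta_R$ over the cells of $Q$ of color $j$. Then $|U_Q|\lesssim|z_1||z_2|$, and $z_1,z_2$ are independent and of bounded dimension. We use $e^x\le1+x+x^2e^{|x|}$, Lemma \ref{lem:robust} and $\tau_R\le1\wedge\sqrt{w_Q}$. For a small constant $t>0$ they give
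\[
Ee^{\pm tU_Q}\le1+C\prod_{j=1}^2E\big(|z_j|^2e^{Ct|z_j|^2}\big)\le1+C'w_Q.
\]
By (\ref{partition}), $Ee^{\pm t\langle W_1,W_2\rangle}\le e^{O(L)}$. Therefore
\begin{equation}\label{bilinear}
P\{|\langle W_1,W_2\rangle|>CL\}\le e^{-L}/10.
\end{equation}

\noindent\textbf{Conclusion.}
We have
\[
\hat T=\langle g_1,g_2\rangle+\frac{\langle g_1,W_2\rangle+\langle g_2,W_1\rangle}{\sqrt{c_1\lambda}}+\frac{\langle W_1,W_2\rangle-\langle1,W_1\rangle\langle1,W_2\rangle}{c_1\lambda}.
\]
Apply (\ref{bias}), (\ref{linear}) four times, and (\ref{bilinear}), and recall that $L/\lambda=D\rho^2$. With probability at least $1-e^{-L}/2$,
\[
|\hat\Delta_{\beta,L}^2-\Delta^2|\le|\hat T-\Delta^2|\lesssim\rho\Delta+\rho^2.
\]
If $\Delta\ge\rho$, divide by $\hat\Delta_{\beta,L}+\Delta$. If $\Delta<\rho$, both $\Delta$ and $\hat\Delta_{\beta,L}$ are $O(\rho)$.
\end{proof}

\section{Lower bounds}\label{app:lower}

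\subsection{Freedom of the mean}
\begin{proof}[Proof of Proposition \ref{prop:box}]
By (\ref{easy}), $\langle a,y/K\rangle\le\|a\|_*$ for every sparse $a$. The first claim follows from Lemma \ref{lem:dual}.

Let $n_0$ be one more than the dimension of the space of polynomials of degree less than $\alpha$. Any $n_0$ indices whose points lie in a cube of side $h\le1$ support a unit vector $a$ that annihilates these polynomials. Taylor's theorem gives $\|a\|_*\lesssim h^\alpha$. By (\ref{easy}), one of these indices has $\omega_i\lesssim h^\alpha$. So if $h$ is a small multiple of $u^{1/\alpha}$, a cube of side $h$ contains fewer than $n_0$ indices with $\omega_i>u$. Covering $[0,1]^d$ by such cubes proves the second claim.
\end{proof}

\subsection{The priors}
Put $q=2+\lceil d/\alpha\rceil$. Summing the second bound of Proposition \ref{prop:box} over dyadic $u$ gives
\begin{equation}\label{sumomega}
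\sum_i\omega_i^{2q+2}\lesssim1.
\end{equation}
Let $G$ be a finitely supported random variable whose first $q$ moments are those of $N(0,1)$. Gauss--Hermite quadrature provides one.

Fix a nonzero $C^\infty$ function $b$, compactly supported in $(0,1)^d$, with $\int b=0$ and $|b|\le1$. Let $b_Q$ be its translate and dilate to $Q$. For an exponent $\beta$, a finite disjoint family $\cF$ and signs $\sigma=(\sigma_Q)$, put
\[
v_\sigma=\sum_{Q\in\cF}\sigma_Qh_Q^\beta b_Q.
\]
At any two points at most two summands are involved. So after multiplying $b$ by a small constant, we have $\|v_\sigma\|_{C^\beta}\le1$ for all $\cF$, $\sigma$ and $\beta\in[\beta_0,\beta_1]$. Let $t\in(0,1/8]$ be a small constant. Then $V_\sigma=1+tv_\sigma$ is positive, belongs to $\cH_\beta$, and satisfies
\begin{equation}\label{sep}
\Delta(V_\sigma)^2=t^2\|b\|_2^2\sum_{Q\in\cF}h_Q^{2\beta+d}.
\end{equation}

If $x_i\in Q\in\cF$, call $i$ \emph{visible} when $\omega_i^2\le h_Q^\beta$, and \emph{hidden} otherwise. Define
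\[
u_i=t\omega_i^2-tv_\sigma(x_i)\mathbf 1\{i\text{ hidden}\}\in[0,2t\omega_i^2].
\]
Draw $\sigma$ uniformly, and let $G_1,\dots,G_n$ be independent copies of $G$. Take $V=V_\sigma$ and $f(x_i)=\sqrt{u_i}\,G_i$. By Proposition \ref{prop:box}, these values extend to some $f\in\cH_\alpha$ if $t$ is small. Let $P_\cF$ be the resulting law of the data under Gaussian noise.

The empty family gives a prior on $H_0$, with $V=1$ and $u_i=t\omega_i^2$. We write $P_0$ for its law, which does not depend on $\beta$.

Let $\tilde P_\cF$ and $\tilde P_0$ be the laws obtained on replacing the $G_i$ by standard Gaussian variables. Under $\tilde P_\cF$, given $\sigma$, the observations are independent with
\begin{equation}\label{ideal}
Y_i\sim N\big(0,\ 1+t\omega_i^2+tv_\sigma(x_i)\mathbf 1\{i\text{ visible}\}\big).
\end{equation}

\begin{lemma}\label{lem:compare}
There is a constant $C_2$ such that $|\tilde P_\cF(\mathcal A)-P_\cF(\mathcal A)|\le C_2t\sqrt{P_\cF(\mathcal A)}$ for every event $\mathcal A$ and every family $\cF$, including the empty one.
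\end{lemma}

\begin{proof}
We use the standard Hermite expansion; see \cite{WY}. Let $Z\sim N(0,1)$ be independent of $G$, and let $0\le u\le1/2$. By Jensen's inequality, the density of $Z+\sqrt u\,G$ is at least $e^{-u/2}$ times that of $Z$. Hence
\[
\chi^2\big(N(0,1+u),\,\mathrm{Law}(Z+\sqrt u\,G)\big)\le e^{u/2}\sum_{k>q}\frac{u^k(EZ^k-EG^k)^2}{k!}\lesssim u^{q+1},
\]
because $(EZ^k)^2\le k!$ and $G$ is bounded. Apply this to coordinate $i$, given $\sigma$, with $u=u_i/V_\sigma(x_i)\le4t\omega_i^2$. By tensorization and (\ref{sumomega}), the divergence between the conditional laws is at most $\exp(Ct^{q+1})-1\lesssim t^2$. Joint convexity gives $\chi^2(\tilde P_\cF,P_\cF)\lesssim t^2$. The claim follows from Cauchy--Schwarz.
\end{proof}

Put $\Lambda_\cF=d\tilde P_\cF/d\tilde P_0$. Consider two families $\cF,\cF'$ with exponents $\beta,\beta'$. For $Q\in\cF$ and $Q'\in\cF'$, let $n_{QQ'}$ be the number of indices with $x_i\in Q\cap Q'$ that are visible for both. Define the matrix
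\[
A_{QQ'}=n_{QQ'}\,h_Q^\beta\,h_{Q'}^{\beta'},
\]
and write $\|A\|_F$ for its Frobenius norm.

\begin{lemma}\label{lem:second}
If $\cF$ has cost at most $L$, then $\tilde E_0\Lambda_\cF^2\le e^{t^2L}$. If $\|A\|_F\le1$, then $\tilde E_0\Lambda_\cF\Lambda_{\cF'}\le\exp(\|A\|_F^2)$.
\end{lemma}

\begin{proof}
Put $r_i=tv_\sigma(x_i)\mathbf 1\{i\text{ visible}\}/(1+t\omega_i^2)$. Define $r_i'$ in the same way from $\cF'$ and independent signs $\sigma'$. By (\ref{ideal}) and a Gaussian integral, as in \cite{KK},
\[
\tilde E_0\Lambda_\cF\Lambda_{\cF'}=E\prod_i(1-r_ir_i')^{-1/2}\le E\exp\Big(\frac12\sum_ir_ir_i'+\frac12\sum_i(r_ir_i')^2\Big).
\]
Here $\sum_ir_ir_i'=t^2\sigma^\top H\sigma'$ for a deterministic matrix $H$ with $|H_{QQ'}|\le A_{QQ'}$. Also
\[
\sum_i(r_ir_i')^2\le t^4\sum_{Q,Q'}n_{QQ'}\big(h_Q^\beta h_{Q'}^{\beta'}\big)^2\le t^4\sum_{Q,Q'}\psi(A_{QQ'}).
\]
If the two families and exponents coincide, then $A$ is diagonal with entries $I_\beta(Q)$. The first claim follows from $\log\cosh(t^2x/2)\le t^2\psi(x)/2$ for $x\ge0$.

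In general, replacing the signs by standard Gaussian variables can only increase $E\exp(t^2\sigma^\top H\sigma'/2)$. For $\|A\|_F\le1$, this expectation is therefore at most $\det(\mathrm{Id}-t^4H^\top H/4)^{-1/2}\le\exp(\|A\|_F^2/4)$. As $\psi(x)\le x^2$, the second claim follows.
\end{proof}

\subsection{Bounding the risk}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $\cF$ with cost at most $L$ and weight at least $\rho(\beta,L)^2/2$. By (\ref{sep}), its prior is supported on $H_1$ with $\varepsilon=t\|b\|_2\rho(\beta,L)/\sqrt2$. Lemmas \ref{lem:compare} and \ref{lem:second} give
\begin{equation}\label{tv}
\cR(\varepsilon)\ge1-d_{TV}(P_0,P_\cF)\ge1-2C_2t-\sqrt{e^{t^2L}-1}.
\end{equation}
Choosing $t$ small proves the second claim, and also the first claim for $L\le6$.

Now let $L>6$ and $C_2t\le1$, and suppose that a test $\varphi$ has risk $\delta\le1$. By Lemma \ref{lem:compare}, both $\tilde P_0\{\varphi=1\}$ and $\tilde P_\cF\{\varphi=0\}$ are at most $2\sqrt\delta$. By Cauchy--Schwarz and Lemma \ref{lem:second},
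\[
1=\tilde P_\cF\{\varphi=0\}+\tilde P_\cF\{\varphi=1\}\le2\sqrt\delta+\big(2e^{t^2L}\sqrt\delta\big)^{1/2}\le4e^{t^2L/2}\delta^{1/4}.
\]
Since $t\le1/8$, we obtain $\delta\ge e^{-L/32}/256\ge e^{-L}$.
\end{proof}

\section{Adaptation}
\begin{proof}[Proof of Theorem \ref{thm:adapt}]
\textbf{Upper bound.}
Let $\mathcal B=\{\beta_0+j/\ell:j=0,1,\dots\}\cap[\beta_0,\beta_1]$, which has $O(\ell)$ elements. Choose $L=L_*+\log(C/\eta)$, with $C\ge1$ so large that $|\mathcal B|e^{-L}\le\eta$. Reject if $\hat\Delta_{\beta,L}>C_0\rho(\beta,L)$ for some $\beta\in\mathcal B$. By Proposition \ref{prop:estimate}, the type I error is at most $\eta/2$.

Given $\beta'\in[\beta_0,\beta_1]$, take $\beta\in\mathcal B$ with $0\le\beta'-\beta\le1/\ell$. By Lemma \ref{lem:rho}, $\rho_*(\beta)\ge\rho(\beta_0,1)^{\beta/\beta_0}\ge e^{-\ell\beta/\beta_0}$. The same lemma then gives
\[
\rho_*(\beta')\ge\rho_*(\beta)^{1+(\beta'-\beta)/\beta}\ge e^{-1/\beta_0}\rho_*(\beta)\ge c(\eta)\rho(\beta,L).
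\]
So for large $C_\eta$, every $V\in\cV_{1,\beta'}(C_\eta\rho_*(\beta'))$ has $\Delta(V)\ge3C_0\rho(\beta,L)$. By Proposition \ref{prop:estimate}, the type II error is at most $\eta/2$.

\medskip\noindent\textbf{Lower bound: the families.}
If $\ell$ is bounded by a constant depending on $\eta$, the result follows from Theorem \ref{thm:lower} at $\beta_0$ and Lemma \ref{lem:rho}(a). We may thus assume that $\ell$ is large. Write $L=L_*$. By Lemma \ref{lem:rho},
\begin{equation}\label{small}
\rho_*(\beta)^2\le CLe^{-2\ell}\le e^{-\ell}\qquad\text{for all }\beta\in[\beta_0,\beta_1].
\end{equation}

Let $\mathcal G$ consist of $\lceil\sqrt\ell\,\rceil$ equally spaced exponents from $\beta_0$ to $\beta_1$. For $\beta\in\mathcal G$, start with a family of cost at most $L$ and weight at least $\frac34\rho_*(\beta)^2$. Put $p_Q=h_Q^{2\beta+d}/\rho_*(\beta)^2$, and delete the cubes with $\psi(I_\beta(Q))>4Lp_Q$. The deleted cubes have $\sum p_Q\le1/4$. The remaining family $\cF_\beta$ satisfies
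\begin{equation}\label{regular}
\frac12\le\sum_{Q\in\cF_\beta}p_Q\le1,\qquad I_\beta(Q)\le4L\sqrt{p_Q}\quad(Q\in\cF_\beta).
\end{equation}

\noindent\textbf{Lower bound: the interaction.}
Fix $\beta<\beta'$ in $\mathcal G$, and let $A$ be the matrix of $\cF_\beta$ and $\cF_{\beta'}$. Write $p'_{Q'}$ for the normalized weights of the second family. We have $\beta'-\beta\gtrsim\ell^{-1/2}$, and $h_{Q'}\le e^{-\ell/(2\beta_1+d)}$ by (\ref{small}). Thus, with $\theta=e^{-c\sqrt\ell}$ for a small constant $c>0$,
\begin{equation}\label{theta}
h_{Q'}^{\beta'-\beta}\le\theta^{1+4\beta_1/d}\qquad(Q'\in\cF_{\beta'}).
\end{equation}
We split the pairs $(Q,Q')$ into two groups. We use that $\sum_{Q'}n_{QQ'}\le N_\beta(Q)$ and $\sum_Qn_{QQ'}\le N_{\beta'}(Q')$.

The pairs with $h_{Q'}^{\beta'}\le\theta h_Q^\beta$ contribute to $\|A\|_F^2$ at most
\[
\theta^2\sum_Qh_Q^{4\beta}\Big(\sum_{Q'}n_{QQ'}\Big)^2\le\theta^2\sum_QI_\beta(Q)^2\le16L^2\theta^2.
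\]
For the other pairs, $h_Q^\beta<h_{Q'}^{\beta'}/\theta$. By (\ref{theta}), this implies $(h_Q/h_{Q'})^{d/2}\le\theta^2$. Together with $\rho_*(\beta')\le2^{\beta_1}\rho_*(\beta)$, we get $\sqrt{p_Q}\le2^{\beta_1}\theta\sqrt{p'_{Q'}}$. Therefore, by (\ref{regular}),
\[
A_{QQ'}^2\le I_\beta(Q)\,n_{QQ'}h_{Q'}^{2\beta'}\lesssim L\theta\sqrt{p'_{Q'}}\;n_{QQ'}h_{Q'}^{2\beta'}.
\]
The sum over these pairs is at most a constant times $L\theta\sum_{Q'}\sqrt{p'_{Q'}}\,I_{\beta'}(Q')\le4L^2\theta$. Altogether $\|A\|_F^2\le CL^2\theta$, which tends to zero as $\ell\to\infty$.

\medskip\noindent\textbf{Lower bound: the mixture.}
Average the priors of the families $\cF_\beta$ over $\beta\in\mathcal G$. By (\ref{sep}) and (\ref{regular}), the result is supported on the alternative of $\cR_{\rm ad}(c_\eta)$ with $c_\eta=t\|b\|_2/\sqrt2$. Lemma \ref{lem:second} gives
\[
\chi^2\Big(\frac1{|\mathcal G|}\sum_{\beta\in\mathcal G}\tilde P_{\cF_\beta},\ \tilde P_0\Big)\le\frac{(e\ell)^{t^2}}{\sqrt\ell}+e^{CL^2\theta}-1.
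\]
As $t\le1/8$, this is at most $\eta^2/4$ for large $\ell$. Arguing as in (\ref{tv}), we get $\cR_{\rm ad}(c_\eta)\ge1-2C_2t-\eta/2$. Take $t\le\eta/(4C_2)$.
\end{proof}

\section{Particular designs}
\begin{proof}[Proof of Corollary \ref{cor:grid}]
For any design and any dyadic $h$, at least half of the cubes of side $h$ contain at most $2nh^d$ points. These cubes have total weight at least $h^{2\beta}/2$. Their cost is at most $(2nh^{2\beta})\wedge(4n^2h^{4\beta+d})$, and it is zero if $2nh^d<1$. Taking $h^{2\beta}$ to be a small multiple of each of the three terms of $r_{n,L}$ proves the first claim.

On the grid, $\omega_i\asymp m^{-\alpha}$. The lower bound comes from a bump of radius $1/(2m)$. The upper bound follows from (\ref{easy}), applied to a finite difference of order $\lceil\alpha\rceil$ that involves $x_i$; it is trivial if $m<\lceil\alpha\rceil$. If $h^\beta$ is a small multiple of $m^{-2\alpha}$, all cubes of side $h$ have $N_\beta=0$. Hence $\rho^2\gtrsim n^{-4\alpha/d}$. On the doubled grid all widths vanish.

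For the upper bounds, put $\omega=\max_i\omega_i$ and take a family of cost at most $L$. Since $\sum h_Q^d\le1$, the cubes with $h_Q<2/m$ or $h_Q^\beta<\omega^2$ have total weight $O(n^{-2\beta/d}+\omega^4)$. All other cubes satisfy $I_\beta(Q)\gtrsim nh_Q^{2\beta+d}$. Among them, those with $I_\beta(Q)\ge1$ have total weight $O(L/n)$. The rest satisfy $\sum h_Q^{4\beta+2d}\lesssim L/n^2$, and Jensen's inequality gives
\[
\sum h_Q^d\,h_Q^{2\beta}\le\Big(\sum h_Q^d\,h_Q^{4\beta+d}\Big)^{\frac{2\beta}{4\beta+d}}\lesssim\Big(\frac{\sqrt L}n\Big)^{\frac{4\beta}{4\beta+d}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
We evaluate $\rho(\beta,1)$, and may assume that $n$ is large. Put $\delta(x)=(nx^\nu)^{-1}$ and $p=4\beta\nu/(2\beta+1)$. The gaps next to $x_i$ are of order $\delta(x_i)$, and neighboring gaps are comparable. A bump and a divided difference therefore give $\omega_i\asymp\delta(x_i)^\alpha$. A dyadic interval either starts at $0$ or lies in a shell $[y,2y]$ with $y$ a power of two. In the second case it contains $\asymp h/\delta(y)$ points once its length $h$ exceeds $C\delta(y)$.

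\medskip\noindent\textbf{Upper bound.}
Take a family of cost at most one, so that $\sum I_\beta(Q)^2\le1$. If $h\ge Cs$ with $C$ large, all points in $[h/2,h)$ have $\omega_i^2\le h^\beta$. Then $I_\beta([0,h))\ge cnh^{2\beta+1+\nu}>1$, and $[0,h)$ is not in the family. So the members that meet $[0,s]$ have total weight $O(s^{2\beta+1})$. Since $J(a)\gtrsim s^{1-a}$, this is bounded by a multiple of the first or the third term in the statement, according to which expression attains the maximum defining $s$.

For $x$ in one of the other members, let $h(x)$ be the length of that member. The members with $h^\beta\le C\delta^{2\alpha}$ or $h\le C\delta$ contribute at most a multiple of the first two terms. On the union $\Omega$ of the rest we have $I_\beta\gtrsim nx^\nu h^{2\beta+1}$, so $\int_\Omega x^{2\nu}h(x)^{4\beta+1}dx\lesssim n^{-2}$. H\"older's inequality gives
\[
\int_\Omega h(x)^{2\beta}\,dx\lesssim n^{-\frac{4\beta}{4\beta+1}}J(p)^{\frac{2\beta+1}{4\beta+1}}.
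\]

\noindent\textbf{Lower bound.}
Consider the shells with $s/4<y\le1/2$, and let $h(y)$ be one of
\[
\delta(y)^{2\alpha/\beta},\qquad\delta(y),\qquad\big(n^2J(p)\big)^{-\frac1{4\beta+1}}y^{-\frac{2\nu}{2\beta+1}}.
\]
The third choice satisfies $\sum_yn^2y^{2\nu+1}h(y)^{4\beta+1}\asymp1$. From this and the definition of $s$, all three choices satisfy $h(y)\lesssim y$. Cut each shell into equal dyadic intervals whose length is a small constant multiple of $h(y)$, up to a factor of two. Keep the half that contain the fewest points.

With the first choice no point is counted by $N_\beta$. With the second, the kept intervals are empty. With the third, the cost is a small multiple of $\sum_yn^2y^{2\nu+1}h(y)^{4\beta+1}$, and so is at most one. The three weights are of order $\sum_yy\,h(y)^{2\beta}$, and these are the three terms in the statement.
\end{proof}

\end{document}
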